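# A short proof of the non-Weyl criterion for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Exner and Lipovský found the resonance asymptotics of a quantum graph with general vertex couplings and characterized the graphs that violate Weyl's law. The known proofs rely on Langer's theorem on the zeros of exponential sums. We give a short, self-contained proof from the argument principle, Rolle's theorem and elementary properties of determinants. It never locates the resonances, and it does not need the coupling matrices to be unitary.

## 1. Introduction

### Setting

We use the definitions of [DEL]. A metric graph has $N$ internal edges, of lengths $l_1,\dots,l_N>0$, and $M$ half-lines, called leads. Put $V=l_1+\dots+l_N$. The operator is $-d^2/dx^2$, with the condition
$$(U_v-I)\Psi_v+i(U_v+I)\Psi_v'=0$$
on the values and outward derivatives at each vertex $v$.

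List the $2N+M$ edge ends in this order: the two ends of edge $1$, the two ends of edge $2$, and so on, with the leads last. Let $U$ be the direct sum of the matrices $U_v$, written in this order. The *resonances* are the zeros of
$$F(k)=\det\big[(U-I)C_1(k)+ik(U+I)C_2(k)\big].\tag{1}$$
Here $C_1$ and $C_2$ are block diagonal. Their blocks on edge $j$ are, respectively,
$$\begin{pmatrix}0&1\\ \sin kl_j&\cos kl_j\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\ -\cos kl_j&\sin kl_j\end{pmatrix},$$
and their blocks on the leads are $I$ and $iI$. We write $\mathcal N(R,f)$ for the number of zeros of $f$ in $|k|<R$, counted with multiplicity.

Split $U_v=\begin{pmatrix}U_1&U_2\\U_3&U_4\end{pmatrix}$ according to the internal edge ends and the leads at $v$. The *effective coupling matrix* at $v$ is
$$\tilde U_v(k)=U_1-(1-k)U_2D_v(k)^{-1}U_3,\qquad D_v(k)=(1-k)U_4-(1+k)I.$$
Let $J_v=\operatorname{diag}(I,-I)$ in the same splitting, and define the polynomial
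$$P_v(k)=\det\big[(U_v-I)+k(U_v+I)J_v\big].$$
Empty determinants equal $1$. "For all $k$" means wherever the expressions involved are defined.

**Theorem.** *Let the $U_v$ be arbitrary complex matrices. There is a number $W$ with $0\le W\le V$ such that*
$$\mathcal N(R,F)=\frac{2W}{\pi}R+O(1)\qquad(R\to\infty).$$
*Moreover, the following are equivalent.*

- **(a)** $W<V$, *that is, the graph is non-Weyl.*
- **(b)** *Some $P_v$ vanishes identically.*
- **(c)** *Some $\tilde U_v(k)$ has the eigenvalue $\frac{1-k}{1+k}$ for all $k$.*
- **(d)** *Some $\tilde U_v(k)$ has the eigenvalue $\frac{1-k}{1+k}$ or $\frac{1+k}{1-k}$ for all $k$.*

For unitary $U_v$, the asymptotic formula, the bounds on $W$ and the equivalence (a)⇔(d) form the main theorem of Davies, Exner and Lipovský [DEL, Theorem 3.3].

### Earlier proofs

Davies and Pushnitski [DP] discovered non-Weyl asymptotics and settled the case of Kirchhoff couplings. The general proof in [DEL] first eliminates the leads. It then splits the resulting matrix into four terms and extracts the two extreme coefficients of its determinant by similarity transformations.

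The simplest later proof I know is Lipovský's [Li, Theorems 4.2, 4.5 and 5.2]. He converts each $\tilde U_v(k)$ into a scattering matrix by a second matrix inversion. He then derives a new resonance condition on the directed edges and obtains the criterion in terms of these scattering matrices.

In both proofs, the counting is delegated to [DEL, Theorem 3.1], which rests on Langer's theorem [La]. That argument confines the zeros to finitely many logarithmic strips, counts them in each strip, and compares the truncated strips with a disc.

### What is new

The contribution is the proof, which is simpler in two ways.

1. **One contour replaces the theory of logarithmic strips.** We apply the argument principle to a disc with two thin caps cut off. This region lies between the discs of radii $R$ and $R+1$, so we need no information about where the zeros are.
2. **One factorization of $F$ replaces the reductions.** It inverts no matrix and, being an exact identity, preserves multiplicities. The matrices $\tilde U_v$ appear only at the end, to translate (b) into the wording of [DEL].

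The proof also removes the unitarity assumption and shows that the eigenvalue $\frac{1+k}{1-k}$ in (d) is superfluous. Criterion (b) yields the classification theorems of [DP] and [DEL] in a few lines (Section 4).

Several ingredients are borrowed. The statement of the lemma below is classical [La]. Bounding the change of argument along a line by Rolle's theorem is the idea behind the Pólya–Szegő count of zeros in a strip [PS]. Travelling-wave coordinates are standard [KS, Li], and [DP] also reads off exponents from the columns of a determinant. The non-vanishing of the lowest coefficient is shown in [DP] for Kirchhoff couplings and is implicit in [Li]. No result from these sources is assumed below.

## 2. Counting zeros

**Lemma.** *Let $f(k)=\sum_{r=0}^n p_r(k)e^{is_rk}$, where the $p_r$ are nonzero polynomials and $s_0<\dots<s_n$ are real. Then*
$$\mathcal N(R,f)=\frac{s_n-s_0}{\pi}R+O(1).$$

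*Proof.* Consider the region
$$\Omega_R=\{k:\ |k|<R+1,\ \ |\operatorname{Re}k|<R\}.$$
Its boundary consists of two arcs, on which $|\operatorname{Im}k|\ge\sqrt{2R+1}$, and two vertical chords. We follow $\arg f$ counterclockwise around it.

**The arcs.** Let $ck^a$ be the leading term of $p_0$. On the upper arc, for $r\ge1$,
$$|e^{i(s_r-s_0)k}|\le e^{-(s_r-s_0)\sqrt{2R+1}},$$
which decays faster than any power of $R$. Hence, uniformly on this arc,
$$f(k)=ck^ae^{is_0k}\,(1+o(1)).$$
Since $\operatorname{Re}k$ runs from $R$ to $-R$, the argument of $f$ changes by $-2s_0R+O(1)$. On the lower arc the term $r=n$ dominates in the same way, and the change is $2s_nR+O(1)$.

In particular $f\not\equiv0$. So all large $R$, with countably many exceptions, are *good*, meaning that $f$ has no zero on $\partial\Omega_R$. Let $R$ be good.

**The chords.** Consider a function $u(y)=\sum_r q_r(y)e^{-s_ry}\not\equiv0$ with real polynomials $q_r$. Define its *weight* as the sum of $1+\deg q_r$ over the nonzero $q_r$. We claim that $u$ has fewer real zeros than its weight. Choose $r$ with $q_r\ne0$. Then $(e^{s_ry}u)'$ is a sum of the same type with smaller weight. If this derivative vanishes identically, $u$ has no zeros. Otherwise, by Rolle's theorem, $u$ has at most one more zero than the derivative, and the claim follows by induction.

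On a chord $k=\pm R+iy$, at least one of $\operatorname{Re}f$ and $\operatorname{Im}f$ is such a function $u$. Its weight is at most $m=\sum_r(1+\deg p_r)$, so its zeros cut the chord into at most $m$ pieces. On each piece, $f$ stays in a closed half-plane bounded by a line through $0$. Thus $\arg f$ changes by at most $m\pi$ along the chord, a bound independent of $R$.

**Conclusion.** By the argument principle, for good $R$ the region $\Omega_R$ contains $(s_n-s_0)R/\pi+O(1)$ zeros. Given any large $R$, choose good $R'\in(R-2,R-1)$ and $R''\in(R,R+1)$. The inclusions
$$\Omega_{R'}\subset\{|k|<R\}\subset\Omega_{R''}$$
finish the proof. ∎

## 3. Proof of the theorem

**Step 1: factor $F$.** Put $z_j=e^{ikl_j}$. Let $T$ and $X$ be block diagonal, with blocks
$$T_j=\begin{pmatrix}0&z_j\\ z_j&0\end{pmatrix},\qquad X_j=\frac12\begin{pmatrix}-i&1\\ i/z_j&1/z_j\end{pmatrix}$$
on edge $j$, and with $T=0$ and $X=I$ on the leads. (The matrix $X_j$ expresses $\sin kx$ and $\cos kx$ in terms of the waves $e^{ikx}$ and $e^{ik(l_j-x)}$.) Since
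$$T_jX_j=\frac12\begin{pmatrix}i&1\\ -iz_j&z_j\end{pmatrix},$$
Euler's formulas give $C_1=(T+I)X$ and $iC_2=(T-I)X$. Substitute these into (1) and use $\det X_j=-i/(2z_j)$. This gives
$$F(k)=(-i/2)^Ne^{-ikV}\,G(k),\qquad G=\det(A+BT),$$
where
$$A=(U-I)-k(U+I),\qquad B=(U-I)+k(U+I).$$
So $F$ and $G$ have the same zeros with the same multiplicities.

**Step 2: expand $G$.** Let $e$ be an end of edge $j$, and let $\bar e$ be its other end. Column $e$ of $A+BT$ is $A_e+z_jB_{\bar e}$, where $A_e$ and $B_{\bar e}$ denote columns of $A$ and $B$. The lead columns of $A+BT$ are those of $A$. By multilinearity,
$$G(k)=\sum_S p_S(k)\,e^{ik\,l(S)}.$$
Here $S$ runs over the subsets of the $2N$ internal ends, each $p_S$ is a polynomial, and $l(S)\in[0,2V]$ is the sum over $e\in S$ of the length of the edge containing $e$.

- The exponent $0$ occurs only for $S=\varnothing$. Its coefficient $\det A$ is a nonzero polynomial, because $A=-2I$ at $k=1$.
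- The exponent $2V$ occurs only for the full set. Its coefficient is the determinant with internal columns $B_{\bar e}$ and lead columns $A_e$. Swapping the two columns of each edge, and then grouping rows and columns by vertex, shows that it equals $(-1)^N\prod_vP_v(k)$.

Collect terms with equal exponents, and let $2W$ be the largest exponent whose coefficient is nonzero. Then $0\le W\le V$, and the lemma gives $\mathcal N(R,F)=2WR/\pi+O(1)$. Also, $W<V$ exactly when $\prod_vP_v\equiv0$. This proves (a)⇔(b).

**Step 3: translate (b).** We have $D_v(1)=-2I$, so $D_v(k)$ is invertible for all but finitely many $k$, including $k=1$. Taking a Schur complement,
$$P_v(k)=\det\begin{pmatrix}(1+k)U_1-(1-k)I&(1-k)U_2\\(1+k)U_3&D_v(k)\end{pmatrix}
=\det D_v(k)\,\det\big[(1+k)\tilde U_v(k)-(1-k)I\big].\tag{2}$$
This proves (b)⇔(c), and (c)⇒(d) is trivial.

Finally, suppose (d) holds at $v$. Near $k=1$ the matrix $\tilde U_v(k)$ is bounded, so $\frac{1+k}{1-k}$ is too large to be an eigenvalue. The eigenvalue there is therefore $\frac{1-k}{1+k}$. By (2) the polynomial $P_v$ vanishes near $k=1$, which gives (b). ∎

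*Remark.* In their equation (6), the authors of [DEL] also write $F$ for the determinant with the leads eliminated. The Schur complement of the lead block in (1) shows that this determinant is $F/\prod_v\det D_v$. Its zero count differs from ours by $O(1)$, so the theorem covers both versions.

## 4. The classification theorems

This section is not needed for the theorem. It shows how directly criterion (b) can be applied.

**Proposition.**

1. *If $P_v\equiv0$, then both $1$ and $-1$ are eigenvalues of $U_v$.*
2. *If $U_v=\pm(2ww^*-I)$ for a unit vector $w$, then $P_v\equiv0$ if and only if $w^*J_vw=0$.*

*Proof.* The constant term of $P_v$ is $\det(U_v-I)$, and its coefficient of $k^{\deg v}$ is $\pm\det(U_v+I)$. This proves the first part.

In the second part, $U_v-I$ and $U_v+I$ have orthogonal ranges. So for $k\neq0$ we have $P_v(k)=0$ exactly when some $x\ne0$ satisfies $U_vx=x$ and $U_vJ_vx=-J_vx$. For the plus sign, this says $x\in\mathbb Cw$ and $J_vx\perp w$. For the minus sign, it says $x\perp w$ and $x\in\mathbb CJ_vw$. In both cases such an $x$ exists exactly when $w^*J_vw=0$. ∎

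**Kirchhoff and permutation-symmetric couplings** ([DP, Theorem 1.2] and [DEL, Theorem 4.3]). Suppose $v$ has $p$ internal ends and $q$ leads. A permutation-symmetric $U_v$ is scalar on the line spanned by $w=(1,\dots,1)^{\mathsf T}/\sqrt{p+q}$, and also scalar on $w^\perp$. By part 1, $P_v\equiv0$ forces $U_v=\pm(2ww^*-I)$, which is the Kirchhoff or anti-Kirchhoff coupling. Since $w^*J_vw=(p-q)/(p+q)$, part 2 shows that these couplings give $P_v\equiv0$ exactly when $p=q$.

**Weighted graphs** ([DEL, Theorem 8.3]). Let the operator be $-c_e^2\,d^2/dx^2$ on edge $e$, with $c_e>0$. Impose continuity and $\sum_ec_e^2f_e'(v)=0$ at each vertex. As in [DEL], substitute $g_e(y)=\sqrt{c_e}\,f_e(c_ey)$. This gives the unweighted operator on rescaled edges, with conditions $\Psi_v\in\mathbb Cw$ and $\Psi_v'\perp w$, where $w$ is the unit vector proportional to $(\sqrt{c_e})_e$. Thus $U_v=2ww^*-I$. By part 2, the graph is non-Weyl exactly when, at some vertex, the sum of the $c_e$ over the internal ends equals their sum over the leads.

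## References

[DEL] E. B. Davies, P. Exner and J. Lipovský, *Non-Weyl asymptotics for quantum graphs with general coupling conditions*, J. Phys. A **43** (2010), 474013; arXiv:1004.0856.

[DP] E. B. Davies and A. Pushnitski, *Non-Weyl resonance asymptotics for quantum graphs*, Analysis & PDE **4** (2011), 729–756; arXiv:1003.0051.

[KS] T. Kottos and U. Smilansky, *Periodic orbit theory and spectral statistics for quantum graphs*, Ann. Physics **274** (1999), 76–124.

[La] R. E. Langer, *On the zeros of exponential sums and integrals*, Bull. Amer. Math. Soc. **37** (1931), 213–239.

[Li] J. Lipovský, *On the effective size of a non-Weyl graph*, J. Phys. A **49** (2016), 375202; arXiv:1507.04176.

[PS] G. Pólya and G. Szegő, *Problems and Theorems in Analysis*, Vols. I and II, Springer, 1972 and 1976; Part Three, Problem 206.2, and Part Five, Problem 75.
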